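\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}
\title{Threshold for charge density oscillations in a quasi-two-dimensional\\ electron gas at integer filling factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The onset of density oscillations at integer filling factor $\nu$ is determined for a Coulomb gas of finite thickness, within unrestricted Hartree-Fock theory and with all Landau levels retained. It is proved that the filled levels are the {\it unique} periodic ground state when $r_s$ is below a critical value $r_c$, and that translation symmetry is broken above it. Matching upper and lower bounds give $r_c\simeq 9\pi^3/(2\ln^2 2\nu)$ for a thin layer at large $\nu$. The leading dependence on the thickness is obtained in closed form and is found to {\it raise} the threshold. Near the threshold every energetically favorable state is modulated at a wave vector close to $2k_F$. The long-wavelength solution proposed in earlier work is shown not to exist.
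\end{abstract}

\maketitle

A partially filled Landau level of a two-dimensional electron gas (2DEG) is unstable, in the Hartree-Fock approximation, against charge density waves \cite{FPA,KFS}. Completely filled levels are protected by the cyclotron gap and can be modulated only by mixing with empty ones.

In this letter we determine when such a modulation lowers the Hartree-Fock energy. The electrons are spin polarized, occupy the lowest subband of a well of thickness $d$, and interact through the Coulomb force in a neutralizing background. The filling factor $\nu$ is an integer, and no restriction is placed on the amplitude, the period or the Landau level content of the modulation.

Sakhi and Vasilopoulos \cite{SV} proposed that a finite thickness produces an {\it oscillatory charge density} (OCD) in this system, with a wavelength much larger than the magnetic length $\ell_B$. Crystalline states at integer filling have since been computed for small $\nu$ \cite{Murthy,Reddy}, and their possibility was discussed in Ref.~\cite{TAH}. A rigorous self-consistent solution has been constructed for weak, rapidly decaying interactions, but only in the translation-invariant class \cite{Cornean}. In zero field the uniform gas is unstable at arbitrarily weak coupling \cite{Over,Bernu}, through a squared logarithm at wave vector $2k_F$. The energy gain is exponentially small, and the estimates of Refs.~\cite{Delyon,GHL} bracket it with different constants in the exponent. We know of no earlier result that locates the global threshold in a magnetic field as $\nu$ grows.

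Our approach treats the change of the density matrix as a superposition of magnetoexcitons \cite{KH} and compares their exchange and kinetic energies. This follows Refs.~\cite{BBHS,GHL}. The lower bound of Ref.~\cite{GHL} discards the constraints that the Pauli principle puts on the exciton wave function. We keep them, and this makes the bounds match. We show that there is a critical value $r_c$, possibly infinite, of the usual density parameter $r_s$, such that for every $\nu\ge1$ and $0\le d\le R_c$
\begin{equation}
\frac1{\sqrt{r_c}}=\sqrt{\frac{2}{\pi^3}}\;\Lambda+O\bigl(\sqrt{\ln2\nu}\,\bigr),\qquad
\Lambda=\frac12\ln\frac{R_c}{\max(d,d_A)} .
\label{main}
\end{equation}
Here $R_c=\sqrt{2\nu}\,\ell_B$ is the cyclotron radius and $d_A=(\ell_B^4/R_c)^{1/3}$ is the width of the turning region of an orbit. The error is uniform in $d$. For $d\le d_A$ this gives
\begin{equation}
r_c=\frac{9\pi^3}{2\ln^22\nu}\left[1+O\bigl((\ln2\nu)^{-1/2}\bigr)\right],\qquad \nu\to\infty .
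\label{thin}
\end{equation}
For $r_s<r_c$ the filled levels are the unique minimizer among periodic states of all lattices. For $r_s>r_c$ a self-consistent periodic state lies below every homogeneous one. The upper bound on $r_c$ comes from an explicit Slater determinant with a unidirectional OCD. Finally, when $r_s\ln2\nu$ is small, any other state whose energy does not exceed that of the filled levels has a nonzero Fourier component ${\bf G}$ with
\begin{equation}
\bigl||{\bf G}|-2k_F\bigr|\le C\,k_F\,r_s\ln2\nu .
\label{wave}
\end{equation}

We set $\ell_B=\hbar\omega_c=1$ and write
\[
R=\sqrt{2\nu}=k_F,\quad L=\ln2\nu,\quad d_*=\max(d,R^{-1/3}),\quad c_*=2\pi^{-3/2},
\]
so that $\exp(2\Lambda)=R/d_*$ and $\Lambda\le L/3$. The coupling constant is $\kappa=e^2/\epsilon_0\ell_B\hbar\omega_c$, and $g=\kappa/R=r_s/2$. From here on $e$ is the base of the natural logarithm. Eq.~(\ref{main}) reads $g_c^{-1/2}=c_*\Lambda+O(\sqrt L)$.

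The subband density is $X_0^2(z)=\zeta(z/d)/d$, with $\zeta$ a bounded probability density of finite first moment. Square, triangular and parabolic wells are all of this form. The letter $C$ denotes constants that depend only on $\zeta$, and $a\lesssim b$ means $a\le Cb$. The interaction is $\kappa v$, with
\[
v(r)=\int dz\,dz'\,\frac{X_0^2(z)X_0^2(z')}{\sqrt{r^2+(z-z')^2}} ,
\]
and $v=1/r$ for $d=0$. It is decreasing and satisfies
\begin{equation}
\frac1{r+Cd}\le v(r)\le\min\left\{\frac1r,\ \frac Cd\ln\Bigl(2+\frac dr\Bigr)\right\},\qquad 0<\hat v(k)\le\frac{2\pi}k ,
\label{v}
\end{equation}
where the first inequality is Jensen's.

Let $h=\frac12(-i\nabla+\frac12{\bf x}^\perp)^2$, with ${\bf x}^\perp=(-x_2,x_1)$, and let $\Pi_n$ project on its level $n+\frac12$. A state is an operator $0\le\gamma\le1$ that commutes with the magnetic translations of some lattice and has $\tau(\gamma)=\nu/2\pi$ and $\tau(h\gamma)<\infty$. Here $\tau$ is the trace per unit area. The energy per unit area is
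\begin{align}
{\cal E}(\gamma)&=\tau(h\gamma)+\frac\kappa2\left[H(\gamma)-X(\gamma)\right],\qquad H(\gamma)=\sum_{{\bf G}\ne0}\hat v(G)|\rho_{\bf G}|^2,\nonumber\\
X(\gamma)&=\frac1{|\Omega|}\int_\Omega d^2x\int d^2y\;v(|{\bf x}-{\bf y}|)\,|\gamma({\bf x},{\bf y})|^2,
\label{HF}
\end{align}
where $\Omega$ is the unit cell and $\rho_{\bf G}$ are the Fourier coefficients of the density. The filled levels correspond to $P=\sum_{n<\nu}\Pi_n$. With $Q=\gamma-P$ we have the exact identity
\begin{equation}
{\cal E}(\gamma)-{\cal E}(P)=T-\kappa\,\tau(KQ)+\frac\kappa2\left[H(Q)-X(Q)\right].
\label{diff}
\end{equation}
Here $T=\tau(hQ)$, and $K=\sum_nK_n\Pi_n$ is the exchange operator, with kernel $v(|{\bf x}-{\bf y}|)P({\bf x},{\bf y})$.

Let $\xi=|h-\nu|$, with eigenvalues $\xi_n=|n+\frac12-\nu|$. Write $Q=Q_{++}+Q_{--}+Q_\perp$, with $Q_{++}=(1-P)Q(1-P)\ge0$ and $Q_{--}=PQP\le0$. As in Ref.~\cite{BBHS}, $\gamma^2\le\gamma$ gives $Q^2\le Q_{++}-Q_{--}$. Since $\tau(Q)=0$,
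\begin{equation}
T=\tau\bigl(\xi(Q_{++}-Q_{--})\bigr)\ge\tau(\xi Q^2),
\label{T}
\end{equation}
with equality for projectors. Thus $T>0$ unless $\gamma=P$. Eq.~(\ref{diff}) is affine in $\kappa$, so the couplings for which $P$ is a minimizer form an interval, and $P$ is the only minimizer below its upper end. This end point defines $g_c=r_c/2$.

The kernel of any periodic operator $\Gamma$ can be expanded as
\[
\Gamma({\bf x},{\bf y})=e^{i(x_1y_2-x_2y_1)/2}\sum_{\bf G}e^{i{\bf G}\cdot({\bf x}+{\bf y})/2}\,\varphi_{\bf G}({\bf x}-{\bf y}+{\bf q}),\qquad {\bf q}=-{\bf G}^\perp .
\]
Then $\tau(\Gamma^\dagger\Gamma)=\sum\|\varphi_{\bf G}\|^2$, $\rho_{\bf G}=\varphi_{\bf G}({\bf q})$, and
\begin{equation}
X(\Gamma)=\sum_{\bf G}X_q(\varphi_{\bf G}),\qquad X_q(\varphi)=\int d^2s\;v(|{\bf s}-{\bf q}|)\,|\varphi({\bf s})|^2 .
\end{equation}
We use polar coordinates ${\bf s}=(r,\theta)$, with ${\bf q}$ on the ray $\theta=0$. Multiplication of $\Gamma$ by $h$ from the left or the right acts on $\varphi_{\bf G}$ as
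\[
h_\pm=\tfrac12(-i\nabla\pm\tfrac12{\bf s}^\perp)^2=\tfrac12({\cal O}\pm J),\qquad {\cal O}=-\nabla^2+r^2/4,\qquad J=-i\partial_\theta .
\]
The joint eigenfunctions, with eigenvalues $n+\frac12$ and $m+\frac12$, are $\psi_{nm}=(2\pi)^{-1/2}e^{ij\theta}f_{nm}(r)$, where $j=n-m$. With $x=r^2/2$ and Laguerre polynomials ${\cal L}$,
\[
f_{nm}=f_{mn}=(m!/n!)^{1/2}x^{j/2}e^{-x/2}{\cal L}_m^{j}(x),\qquad n\ge m .
\]
Up to sign, $f_{nm}$ is the matrix element of the oscillator displacement operator $D(\alpha)$ at $\alpha=r/\sqrt2$. Hence $\int f_{nm}^2r\,dr=\sum_mf_{nm}^2=1$.

We call $\varphi$ a {\it pair function} if it contains only those $\psi_{nm}$ for which exactly one index is below $\nu$. There are $|j|$ of them for each $j$, and they have $\xi_n+\xi_m=|j|$. We put $\|\varphi\|_J^2=\langle\varphi,|J|\varphi\rangle$. The components of $Q_\perp$ are pair functions, and by Eq.~(\ref{T}) they satisfy $\sum_{\bf G}\|\varphi_{\bf G}\|_J^2\le2T$.

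The stability of $P$ follows from four estimates, proved below for large $\nu$. They hold for every periodic $0\le\Gamma\le1$, every pair function $\varphi$ and every $0<\delta\le1/10$:
\begin{align}
|K_n-K_\nu|&\lesssim (L/R)\,\xi_n,\label{A}\\
X(\Gamma)&\lesssim (L/R)\,\tau(\xi\Gamma),\label{B}\\
X_q(\varphi)&\lesssim (L/\delta R)\,\|\varphi\|_J^2\qquad\text{if }|q-2R|\ge\delta R,\label{far}\\
X_q(\varphi)&\le R^{-1}\bigl(c_*\Lambda+C\sqrt L\bigr)^2\|\varphi\|_J^2\qquad\text{for all }q.\label{sharp}
\end{align}
Indeed, Eq.~(\ref{A}) and $\tau(Q)=0$ give $\kappa|\tau(KQ)|\lesssim gLT$. Since $X^{1/2}$ is a norm, we may apply Eq.~(\ref{B}) to $Q_{++}$ and $-Q_{--}$, and Eq.~(\ref{sharp}) to $Q_\perp$. Dropping $H\ge0$ we obtain
\begin{equation}
{\cal E}(\gamma)-{\cal E}(P)\ge T\left[1-g\bigl(c_*\Lambda+C\sqrt L\bigr)^2\right],
\label{lower}
\end{equation}
which is one half of Eq.~(\ref{main}). If all nonzero components of $Q$ have $|q-2R|\ge\delta R$, Eq.~(\ref{far}) replaces the bracket by $1-CgL/\delta$. Taking for $\delta$ a large multiple of $gL$ proves Eq.~(\ref{wave}).

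For bounded $\nu$ the same conclusions need only $0\le K_n\le R$, shown below, and
\begin{equation}
X_q(\varphi)\le2\|\varphi\|\,\bigl\|\nabla|\varphi|\bigr\|\lesssim\|\varphi\|\,\langle\varphi,h_+\varphi\rangle^{1/2}.
\label{hyd}
\end{equation}
This follows from $\nabla\cdot({\bf s}/r)=1/r$ and the diamagnetic inequality. For bounded $\nu$ it gives $X(Q)\lesssim T$, so that $g_c\ge1/C$. We may therefore assume that $\nu$ is large.

We first need pointwise bounds on the form factors. Bounds of this type are classical \cite{Kras}, and we derive the version required. Let $|n-\nu|\le\nu/8$, $m\ge\nu/2$ and $r_\pm=|\sqrt{2n}\pm\sqrt{2m}|$. Then
\begin{equation}
f_{nm}^2(r)\lesssim\frac{1+r/R}{\sqrt\Delta},\qquad\qquad f_{nm}^2(r)\lesssim R^{-4/3}\quad(R\le r\le3R),
\label{ff}
\end{equation}
where $\Delta=|(r^2-r_-^2)(r_+^2-r^2)|$. To see this, apply Cauchy's formula to the Bargmann function of $D(-\alpha)|m\rangle$. It shows that $f_{nm}$ is, up to sign, the average over $\vartheta$ of
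\[
F=(n!/m!)^{1/2}z^{-n}(z+\alpha)^me^{-\alpha z-\alpha^2/2},\qquad z=\sqrt n\,e^{i\vartheta}.
\]
With $p_m(x)=x^me^{-x}/m!$ we have $|F|^2=p_m(|z+\alpha|^2)/p_n(n)$. This is $\lesssim1$, by $p_m(x)\le p_m(m)$ and Stirling's formula. Put $y=|z+\alpha|^2-m=a(\cos\vartheta-c)$, where $a=2\alpha\sqrt n$ and $4a^2|1-c^2|=\Delta$. Differentiation gives
\[
F=i\,\frac{1+\alpha/z}{y}\,\frac{dF}{d\vartheta}.
\]
The set $|y|\ge Y$ consists of at most four arcs on which $y$ is monotone and of one sign. After an integration by parts it contributes $\lesssim(1+r/R)/Y$. The set $|y|<Y$ has length $\lesssim\min(Y/\sqrt\Delta,\sqrt{Y/a})$. Optimizing over $Y$ gives both bounds in Eq.~(\ref{ff}).

Next, let $\chi$ be the indicator function of any disc of radius $\lambda$. For $|n-\nu|\le\nu/8$ and for all $E>0$,
\begin{equation}
\|\chi\Pi_n\|^2\lesssim\lambda\min(\lambda,1/R),\qquad \|\chi\,1(\xi<E)\|^2\lesssim E\lambda\min(\lambda,1/R).
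\label{disc}
\end{equation}
The bounds with $\lambda^2$ hold because $\Tr\,\chi\Pi_n=\lambda^2/2$ for every $n$, and at most $4E$ levels have $\xi_n<E$. For the bounds with $\lambda/R$, a magnetic translation centers the disc at the origin, so that $\|\chi\Pi_n\|^2=\sup_m\int_0^\lambda f_{nm}^2r\,dr$. We may assume $\lambda\le R/25$.

If $m\ge\nu/2$, Eq.~(\ref{ff}) bounds this integral by $CR^{-1}\int_0^\lambda r\,dr\,|r^2-r_-^2|^{-1/2}\lesssim\lambda/R$. If $m<\nu/2$, then $x=|z+\alpha|^2\ge0.8\nu$, and $p_m(x)\le2^me^{-x/2}$ makes $f_{nm}$ exponentially small in $\nu$. This proves the first inequality. The second follows by summing over levels if $E\le\nu/10$. For larger $E$ and $\lambda\ge1/R$ it is trivial, since the left side is at most 1.

Eq.~(\ref{disc}) applies equally to $h_+$. Summing it over dyadic $\lambda$, and using the trivial bound 1 for $\lambda>R$, we get
\begin{equation}
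X_q(\psi_{nm})\lesssim\frac LR\quad(|n-\nu|\le\nu/8),\qquad X_q(\varphi)\lesssim\frac{L^2}R\,\langle\varphi,|h_+-\nu|\varphi\rangle
\label{crude}
\end{equation}
for arbitrary $\varphi$. For the second inequality we split $\varphi$ into $O(L)$ dyadic ranges of $|h_+-\nu|$ below $\nu/10$ and use the Schwarz inequality. The remainder is handled by Eq.~(\ref{hyd}).

We can now prove Eq.~(\ref{A}). The exchange energy of a level has the two standard forms
\[
K_n=\int_0^\infty\frac{k\,dk}{2\pi}\,\hat v(k)\sum_{m<\nu}f_{nm}^2(k)=\int_0^\infty r\,dr\;v(r)\,e^{-x}{\cal L}_n(x){\cal L}^1_{\nu-1}(x).
\]
The sum over $m$ lies between 0 and 1, and its integral against $k\,dk$ is $\nu$. Hence $0\le K_n\le R$, which suffices for $|n-\nu|\ge\nu/10$. For the other levels, the identity $x{\cal L}_n^1=(n+1)({\cal L}_n-{\cal L}_{n+1})$ gives
\[
K_n-K_{n+1}=\sqrt{\frac\nu{n+1}}\int_0^\infty r\,dr\;v\,f_{n+1,n}\,f_{\nu,\nu-1}.
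\]
This is $O(L/R)$ by the Schwarz inequality and Eq.~(\ref{crude}), and Eq.~(\ref{A}) follows by summation.

Eq.~(\ref{B}) has one logarithm fewer than Eq.~(\ref{crude}) because of the condition $\Gamma\le1$. We exploit it by applying Rumin's energy-layer argument \cite{Rumin} to singular values. Up to a constant, $1/r$ is the integral against $\lambda^{-4}d\lambda$ of the overlap area of two discs of radius $\lambda$ at distance $r$ \cite{FdL}. Therefore
\[
X(\Gamma)\lesssim\int_0^\infty\frac{d\lambda}{\lambda^4}\Bigl\langle\sum_is_i^4\Bigr\rangle ,
\]
where $s_i\le1$ are the singular values of $\Gamma^{1/2}\chi$ and the brackets average over the center of the disc. By Eq.~(\ref{disc}), the operator $B_E=\Gamma^{1/2}1(\xi\ge E)\chi$ differs from $\Gamma^{1/2}\chi$ in norm by at most $\sqrt{\beta E}$, with $\beta=C\lambda\min(\lambda,1/R)$. Thus
\[
\Tr\,B_E^\dagger B_E\ge\sum_i\bigl(s_i-\sqrt{\beta E}\bigr)_+^2 .
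\]
Averaging and integrating over $E$ gives $\pi\lambda^2\tau(\xi\Gamma)\ge\langle\sum s_i^4\rangle/6\beta$. We also have $\langle\sum s_i^4\rangle\le\langle\sum s_i^2\rangle\le2\pi\lambda^2\tau(\xi\Gamma)$. The $\lambda$ integral is then bounded by $C\tau(\xi\Gamma)\int d\lambda\,\min(1,1/\lambda R,1/\lambda^2)$, which proves Eq.~(\ref{B}).

We turn to the pair functions and write $\varphi=(2\pi)^{-1/2}\sum_jF_j(r)e^{ij\theta}$. By Eq.~(\ref{hyd}), the part with $|j|\ge\nu/10$ has $X_q\lesssim\|\varphi\|_J^2/R$, so we discard it. For the remaining terms Eq.~(\ref{ff}) applies, and both $r_-$ and $|r_+-2R|$ are $\lesssim|j|/R$. The Schwarz inequality, with $\sum_mf_{nm}^2=1$ and $|j|\ge\xi_n$, gives
\begin{equation}
|\varphi({\bf s})|^2\lesssim L\,\|\varphi\|_J^2 .
\label{point}
\end{equation}
Let $\mu_j(t)$ be the largest of the integrals $\int_{|r-q|<t}f_{nm}^2r\,dr$ over the $|j|$ pairs with $n-m=j$. The Schwarz inequality also gives, for any widths $t_j\ge0$,
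\begin{equation}
\int r\,dr\,\Bigl(\sum_{j:\,|r-q|<t_j}|F_j(r)|\Bigr)^2\le\|\varphi\|_J^2\sum_j\mu_j(t_j).
\label{window}
\end{equation}

We divide the plane into shells $\lambda/e<|{\bf s}-{\bf q}|\le\lambda$, with $\lambda$ an integer power of $e$. On each shell we split $\varphi=\varphi^<+\varphi^>$ according to whether $|j|<q/2\lambda$ or not. The second part obeys
\begin{equation}
\int_{|{\bf s}-{\bf q}|\le\lambda}|\varphi^>|^2\lesssim\frac\lambda R\,\|\varphi\|_J^2 .
\label{high}
\end{equation}
To prove this, let $N=\max(1,\lceil q/2\lambda\rceil)$, and let $\varphi_b$, $b\ge1$, contain the terms with $bN\le|j|<(b+1)N$. Consider the weight
\[
W=1(|r-q|\le\lambda)\left[\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\right]^2 .
\]
It is bounded below by a positive constant on the disc. As a trigonometric polynomial of degree $N-1$ it couples only neighboring blocks, so $\int W|\varphi^>|^2\le3\sum_b\int W|\varphi_b|^2$. Its support divides into $N$ sectors of diameter $\lesssim\lambda$, and the maxima of $W$ on them have a bounded sum. Since $|h_+-\nu|<2bN$ on $\varphi_b$, Eq.~(\ref{disc}) gives $\int W|\varphi_b|^2\lesssim(\lambda/R)\,bN\|\varphi_b\|^2$, and Eq.~(\ref{high}) follows. On any $O(L)$ shells, $\varphi^>$ therefore contributes $\lesssim(L/R)\|\varphi\|_J^2$ to $X_q$.

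Suppose first that $|q-2R|\ge\delta R$. We keep the shells with $C_0/\delta R\le\lambda\le\delta R/4$, where $C_0$ is a large constant. At all other points either $|{\bf s}-{\bf q}|\lesssim1/\delta R$, where Eq.~(\ref{point}) applies, or $v\lesssim1/\delta R$. These points contribute $\lesssim(L/\delta R)\|\varphi\|_J^2$.

On a retained shell $\varphi^<$ vanishes unless $q>2\lambda$, and its terms have $|j|/R\le\delta q/2C_0$. For $|r-q|\le\lambda$ this gives $r_-\le r/2$ and $|r_+^2-r^2|\gtrsim\delta(R+r)^2$. Hence $\mu_j(\lambda)\lesssim\lambda/R\sqrt\delta$ by Eq.~(\ref{ff}). The shell has angular width $\lesssim\lambda/q$, and $\varphi^<$ contains at most $q/\lambda$ values of $j$. Eq.~(\ref{window}) then shows that the integral of $|\varphi^<|^2$ over the shell is $\lesssim(\lambda/R\sqrt\delta)\|\varphi\|_J^2$. There are $O(L)$ shells and $v\le e/\lambda$ on each, which proves Eq.~(\ref{far}).

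To prove Eq.~(\ref{sharp}) we take $\delta=\min(1/10,\,C_1L/\Lambda^2)$. For large $C_1$, Eq.~(\ref{far}) implies Eq.~(\ref{sharp}) unless $|q-2R|\le\delta R$, which we now assume. We keep the shells with $1/R\le\lambda\le R/2$. As before, the rest of the plane contributes $\lesssim(L/R)\|\varphi\|_J^2$. Fix $r$ and put
\[
t=|r-q|,\qquad t'=\max(t,d),\qquad I(r)=\sum_j|j||F_j(r)|^2,\qquad\sigma_\lambda(r)=\sum_{|j|<q/2\lambda}|F_j(r)| .
\]
Then $\int I\,r\,dr=\|\varphi\|_J^2$ and $2\pi|\varphi^<|^2\le\sigma_\lambda^2\lesssim LI$.

Let $\omega_\lambda(r)$ be the integral of $v$ over the values of $\theta$ that lie in the shell. We have $|{\bf s}-{\bf q}|^2=t^2+u^2$, with $u=2\sqrt{rq}\sin(\theta/2)$ and $d\theta=[1+O(\lambda/R)]du/q$. Thus $\omega_\lambda$ vanishes for $\lambda<t$ and is always $\lesssim\lambda v(\lambda/e)/q$. By Eq.~(\ref{v}), the shells with $\lambda<2et'$ have total weight $\lesssim1/R$. The others satisfy
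\[
\omega_\lambda\le\frac2q\left[1+O\Bigl(\frac t\lambda+\frac\lambda R\Bigr)\right],
\]
and the error terms sum to $O(1/R)$. The contribution of $\varphi^<$ to $X_q$ is therefore at most
\begin{equation}
\frac1{\pi q}\int r\,dr\sum_{\lambda\ge t'}\sigma_\lambda^2(r)+\frac{CL}R\,\|\varphi\|_J^2 .
\label{reduced}
\end{equation}

The magnetic field now limits the range of $j$ that matters. Put $t_j=Re^{-\Lambda}/L|j|$, and consider first the terms of $\sigma_\lambda$ with $t'<t_j$. Eq.~(\ref{ff}) gives $\mu_j(t)\lesssim\min(\sqrt{t/R},\,tR^{-1/3})$ for $t\le R/2$. The values $|j|\le e^\Lambda$ contribute $\lesssim\sum(e^{-\Lambda}/|j|)^{1/2}\lesssim1$ to $\sum_j\mu_j(t_j)$. Larger values have $t_j<d_*$, so they occur only if $d<d_*=R^{-1/3}$. In that case they contribute $\lesssim\sum1/L|j|\lesssim1$. By Eq.~(\ref{window}), these terms alone would make the integral in Eq.~(\ref{reduced}) $\lesssim L\|\varphi\|_J^2$.

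The remaining terms have $|j|\ge M=Re^{-\Lambda}/Lt'$. They enter $\sigma_\lambda$ only if $t'\le\lambda<q/2M$, which allows $n_0\le\Lambda+\ln L+2$ values of $\lambda$. The corresponding limits $q/2\lambda$ cut these $j$ into successive blocks $i=1,\dots,n_0$ of ratio $e$, where empty blocks with $|j|<1$ are omitted. On the $i$th block $\sum1/|j|\le2(1+e^{2-i})$. If $a_i^2$ is the share of this block in $I(r)$, the $l$th partial sum of $|F_j|$ is at most $\sqrt2\sum_{i\le l}a_i+C\sqrt I$.

The partial-sum matrix of order $n_0$ has norm at most $2n_0/\pi+1/2$. Indeed, it equals one half of the identity plus the compression to step functions of the Volterra operator on $(0,n_0)$, whose norm is $2n_0/\pi$. These terms therefore contribute at most $(2\sqrt2\,n_0/\pi+C\sqrt L)\sqrt{I(r)}$ to $(\sum_\lambda\sigma_\lambda^2)^{1/2}$. We combine all the pieces by the triangle inequality and use $1/q\le(1+\delta)/2R$. The result is
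\[
\sqrt{RX_q(\varphi)}\le\left[(1+\delta)\,2\pi^{-3/2}\Lambda+C\sqrt L\right]\|\varphi\|_J .
\]
Since $\delta\Lambda\lesssim\sqrt L$, Eq.~(\ref{sharp}) is proved, and with it Eq.~(\ref{lower}).

Having bounded the exchange energy, we construct an OCD that attains the bound. We may assume that $\Lambda$ exceeds a large multiple of $\sqrt L$, since otherwise Eq.~(\ref{main}) is already proved. Take $q=2R-2d_*$, and let $\eta$ be a fixed smooth function supported in $(-1,1)$ with $\int\eta^2=1$. Define
\begin{equation}
\tilde\varphi=U(r)\sum_j\frac{c_je^{ij\theta}}{\sqrt{2\pi}},\qquad U(r)=\frac{e^{iS(r)}}{\sqrt{rd_*}}\,\eta\Bigl(\frac{r-q}{d_*}\Bigr),\qquad S'(r)=\sqrt{R^2-r^2/4}.
\label{trial}
\end{equation}
With $u_0=\Lambda+\ln L$ and $\Lambda'=\Lambda-\ln L$, we choose
\[
c_j=\frac1{|j|}\cos\frac{\pi(\ln|j|-u_0)}{2\Lambda'}\qquad\text{for }u_0\le\ln|j|\le2\Lambda ,
\]
and $c_j=0$ otherwise. Then $\|\tilde\varphi\|_J^2=\Lambda'+O(1)$.

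Let $|\theta|=e^{-u}$ with $u_0\le u\le2\Lambda$. For $|j|<e^u$ we may replace $\cos j\theta$ by 1, with total error $O(1)$. The terms with $|j|\ge e^u$ sum to $O(1)$ by partial summation, because $c_j$ decreases. Hence
\[
\sum_jc_je^{ij\theta}=\frac{4\Lambda'}\pi\sin\frac{\pi(u-u_0)}{2\Lambda'}+O(1).
\]
On the support of $U$, Eq.~(\ref{v}) gives $v\ge1/[2R(|\theta|+Ce^{-2\Lambda})]$. Integrating over $u$ and both signs of $\theta$, we find
\begin{equation}
X_q(\tilde\varphi)\ge\frac1R\left(\frac{4\Lambda'^3}{\pi^3}-C\Lambda'^2\right).
\label{Xtrial}
\end{equation}

We must still project $\tilde\varphi$ on the pair functions. On the support of $U$ we have $S'\lesssim\sqrt{Rd_*}$ and $|S''|\lesssim\sqrt{R/d_*}$. Also $d_*^{-2}\le e^\Lambda$ and $|j|\le R^{4/3}$. If ${\cal O}_j$ is ${\cal O}$ at angular momentum $j$, direct differentiation gives
\[
\|({\cal O}_j-2\nu)U\|\lesssim d_*^{-2}+\sqrt{R/d_*}+j^2/R^2\lesssim|j|/L
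\]
whenever $c_j\ne0$. Write $\tilde\varphi=\varphi+\varphi'$, with $\varphi$ the pair part. Every $\psi_{nm}$ in $\varphi'$ has $\xi_n+\xi_m=|n+m+1-2\nu|>|j|$. It follows that
\[
\langle\varphi',|h_+-\nu|\varphi'\rangle\le\sum_j\frac{c_j^2}{|j|}\|({\cal O}_j-2\nu)U\|^2\lesssim L^{-2}\|\tilde\varphi\|_J^2 ,
\]
and Eq.~(\ref{crude}) gives $X_q(\varphi')\lesssim\|\tilde\varphi\|_J^2/R$. With Eq.~(\ref{Xtrial}) and $\|\varphi\|_J\le\|\tilde\varphi\|_J$ we obtain
\begin{equation}
X_q(\varphi)\ge R^{-1}(c_*\Lambda-C\ln L)^2\|\varphi\|_J^2 .
\label{attain}
\end{equation}

Let $Y$ be the Hermitian operator with the component $\varphi$ at ${\bf G}$ and its adjoint at $-{\bf G}$, where $|{\bf G}|=q$. It is bounded and involves finitely many Landau levels. Put $Z=(1-P)YP-PY(1-P)$ and $\gamma_\varepsilon=e^{\varepsilon Z}Pe^{-\varepsilon Z}$. This is a projector at filling $\nu$, with $Q=\varepsilon Y+O(\varepsilon^2)$. Eqs.~(\ref{diff}), (\ref{T}) and (\ref{A}) give
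\[
{\cal E}(\gamma_\varepsilon)-{\cal E}(P)\le\varepsilon^2\left\{(1+CgL)\|\varphi\|_J^2+\kappa\,\hat v(q)|\varphi({\bf q})|^2-\kappa X_q(\varphi)\right\}+O(\varepsilon^3).
\]
The Hartree term is $\lesssim gL\|\varphi\|_J^2$ by Eq.~(\ref{point}). By Eq.~(\ref{attain}) the braces are negative when $g^{-1/2}<c_*\Lambda-C\sqrt L$. This completes the proof of Eq.~(\ref{main}). The density of this state is
\begin{equation}
\rho({\bf x})=\frac\nu{2\pi}+2\varepsilon\,{\rm Re}\left[\varphi({\bf q})e^{i{\bf G}\cdot{\bf x}}\right]+O(\varepsilon^2).
\end{equation}
Should $\varphi({\bf q})$ vanish, adding a small multiple of $\psi_{\nu0}$ makes it nonzero and keeps the braces negative. The state is thus an OCD.

So far we have compared with $P$ only. No other homogeneous state does better, at any coupling. Such a state acts on the cyclotron oscillator alone, as an operator $0\le A\le1$ of trace $\nu$. Its kernel has modulus $|\Tr\,AD(\alpha)|/2\pi$, with $|\alpha|=|{\bf x}-{\bf y}|/\sqrt2$. Since $v$ is a positive superposition of Gaussians, $X$ is a positive superposition of the quantities $\Tr\,\Phi(A)^2$, where $\Phi$ is a Gaussian noise channel.

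De Palma, Trevisan and Giovannetti \cite{DTG} proved that $\Phi(A^\downarrow)$ majorizes $\Phi(A)$ for every one-mode gauge-covariant Gaussian channel and every positive trace-class $A$. Here $A^\downarrow$ has the eigenvalues of $A$ placed in decreasing order on the oscillator levels. By convexity it is enough to consider projectors $A$ of rank $\nu$, for which $A^\downarrow$ represents $P$. Hence $X(\gamma)\le X(P)$. As $T\ge0$ and $H=0$, we conclude that ${\cal E}(\gamma)\ge{\cal E}(P)$.

The minimum of ${\cal E}$ is also attained for each lattice. By Eq.~(\ref{hyd}) a minimizing sequence has bounded kinetic energy, and we pass to a weak limit. Truncation to sufficiently many Landau levels changes $\tau(\gamma)$, $\rho_{\bf G}$ and $X$ by uniformly small amounts. Within these levels, the components with $|{\bf G}|>G_0$ contribute $O(1/G_0)$ to $X$. The filling and the exchange energy therefore converge, while the kinetic and Hartree energies cannot increase in the limit. The limit is a minimizer and hence a self-consistent state. For $r_s>r_c$ and a suitable lattice it lies below $P$, and so below every homogeneous state.

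We now comment on the long-wavelength OCD of Ref.~\cite{SV}. That solution rests on the linear response $\delta\rho(q)=-\nu q^2V(q)/2\pi$ to the Hartree potential $V(q)=\kappa\hat v(q)\delta\rho(q)$. Self-consistency would require
\[
1+\kappa\nu q^2\hat v(q)/2\pi=0 ,
\]
which is impossible for any well because $\hat v>0$. Eq.~(16) of Ref.~\cite{SV} is this condition with an additional term $\int X_0^4\,dz$. Exactly that term appears if $\partial_y^2$, acting on the logarithmic kernel, is replaced by $-\partial_z^2$ and the delta function in the Laplacian is omitted. The OCD found here is driven by exchange, and its period is close to $\pi/k_F$.

Eq.~(\ref{thin}) can also be read as a critical field. At fixed small $r_s$ and $k_Fd\lesssim1$, the filled levels lose their stability, as the field is lowered through integer fillings, at
\begin{equation}
\ln2\nu=\frac{3\pi^{3/2}}{\sqrt{2r_s}}+O(r_s^{-1/4}).
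\end{equation}
Thickness has no effect on the leading term until $d$ exceeds $d_A$, and beyond that it delays the instability. The latter regime has $k_Fd\gg1$, so it describes the single-subband model rather than a typical well.

These results concern the functional (\ref{HF}), and we make no claim for the exact many-body ground state, where screening is expected to cut off the logarithms. We have not evaluated the constants $C$, so no numerical threshold follows at small $\nu$. The lattice of the absolute minimizer is not determined. For the self-consistent state we have proved a modulation of the density matrix, while the oscillation of the density itself has been proved for $\gamma_\varepsilon$.

In summary, we have obtained the sharp asymptotic threshold for translation symmetry breaking at integer filling in the Hartree-Fock theory of a quasi-two-dimensional Coulomb gas. Below it the filled Landau levels are the unique periodic ground state. Above it they give way to a modulated state, and an explicit OCD with wave vector near $2k_F$ attains the threshold to leading order. The threshold vanishes as $1/\ln^2\nu$ in a thin layer, and a finite thickness can only raise its leading term.

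\begin{thebibliography}{99}
\bibitem{FPA} H. Fukuyama, P. M. Platzman, and P. W. Anderson, Phys. Rev. B {\bf 19}, 5211 (1979).
\bibitem{KFS} A. A. Koulakov, M. M. Fogler, and B. I. Shklovskii, Phys. Rev. Lett. {\bf 76}, 499 (1996); R. Moessner and J. T. Chalker, Phys. Rev. B {\bf 54}, 5006 (1996).
\bibitem{SV} S. Sakhi and P. Vasilopoulos, arXiv:cond-mat/9504069.
\bibitem{Murthy} G. Murthy, Phys. Rev. Lett. {\bf 85}, 1954 (2000).
\bibitem{Reddy} A. P. Reddy and L. Fu, {\it Quantum melting a Wigner crystal into Hall liquids}, arXiv:2508.21000.
\bibitem{TAH} Z. Te\v{s}anovi\'c, F. Axel, and B. I. Halperin, Phys. Rev. B {\bf 39}, 8525 (1989).
\bibitem{Cornean} H. D. Cornean, E. L. Giacomelli, D. Monaco, and M. H. Thorn, arXiv:2602.15522.
\bibitem{Over} A. W. Overhauser, Phys. Rev. {\bf 128}, 1437 (1962).
\bibitem{Bernu} B. Bernu, F. Delyon, M. Duneau, and M. Holzmann, Phys. Rev. B {\bf 78}, 245110 (2008).
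\bibitem{Delyon} F. Delyon, B. Bernu, L. Baguet, and M. Holzmann, Phys. Rev. B {\bf 92}, 235124 (2015).
\bibitem{GHL} D. Gontier, C. Hainzl, and M. Lewin, Phys. Rev. A {\bf 99}, 052501 (2019).
\bibitem{KH} C. Kallin and B. I. Halperin, Phys. Rev. B {\bf 30}, 5655 (1984).
\bibitem{BBHS} V. Bach, J.-M. Barbaroux, B. Helffer, and H. Siedentop, Commun. Math. Phys. {\bf 201}, 445 (1999).
\bibitem{Kras} See, e.g., I. Krasikov, J. Approx. Theory {\bf 144}, 1 (2007).
\bibitem{Rumin} M. Rumin, Duke Math. J. {\bf 160}, 567 (2011). For its use relative to a Fermi sea see R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Duke Math. J. {\bf 162}, 435 (2013).
\bibitem{FdL} C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. {\bf 2}, 119 (1986).
\bibitem{DTG} G. De Palma, D. Trevisan, and V. Giovannetti, IEEE Trans. Inf. Theory {\bf 62}, 2895 (2016); arXiv:1511.00293.
\end{thebibliography}
\end{document}
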